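\documentclass{amsart}
\usepackage{amsfonts,amssymb,amscd,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\rt}{\rightarrow}
\newcommand{\image}{\operatorname{image}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\projdim}{\operatorname{projdim}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{point}[theorem]{}

\begin{document}

\title[Hilbert coefficients of syzygy modules]{A short proof of the quasi-polynomial growth of Hilbert coefficients of syzygy modules}
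\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an $\m$-primary ideal in a Cohen-Macaulay local ring $(A,\m)$ and let $M$ be a maximal Cohen-Macaulay module of finite GCI-dimension. Puthenpurakal proved that $j \mapsto e_i^I(\Syz_j^A(M))$ is of quasi-polynomial type with period two and degree at most $\cx(M)-1$ for $i = 0,1,2$. We give a short proof which treats the three coefficients together. In dimension two, each sufficiently late value of the Hilbert-Samuel polynomial of a maximal Cohen-Macaulay module $N$ is the length of the image of $N \otimes \phi$, for a map $\phi$ that does not depend on $N$. Along a sequence of syzygies such lengths are governed by Gulliksen's finiteness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Noetherian local ring, $I$ an $\m$-primary ideal and $N$ a finitely generated $A$-module of dimension $d$. Write $\ell$ for length. There is a polynomial $h_I(N,z) \in \Z[z]$ with
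\[
\sum_{n \geq 0} \ell(I^nN/I^{n+1}N)z^n = \frac{h_I(N,z)}{(1-z)^d}.
\]
The \emph{Hilbert coefficients} of $N$ are the integers $e_i^I(N) = h_I^{(i)}(N,1)/i!$, for $i \geq 0$. Those with $i \leq d$ describe the Hilbert-Samuel polynomial: for $n \gg 0$,
\begin{equation}\label{HS}
\ell(N/I^{n+1}N) = \sum_{i=0}^{d}(-1)^i e_i^I(N)\binom{n+d-i}{d-i}.
\end{equation}

We are concerned with the behavior of these numbers as $N$ runs through the syzygies $\Syz^A_j(M)$ in the minimal free resolution of a module $M$. The following class of modules, introduced in \cite{Pu}, contains all finitely generated modules over complete intersections.

\begin{definition}\label{gci}
A finitely generated $A$-module $M$ has \emph{finite GCI-dimension} if there are a flat local map $(A,\m) \rt (A',\m A')$ and a presentation $A' = Q/(f_1,\ldots,f_c)$, with $Q$ Noetherian local and $f_1,\ldots,f_c$ a $Q$-regular sequence, such that $\projdim_Q (M \otimes_A A') < \infty$.
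\end{definition}

The \emph{complexity} $\cx(M)$ is the least integer $b \geq 0$ such that the Betti numbers of $M$ satisfy $\beta_j = O(j^{b-1})$. Our purpose is to give a short proof of the main theorem of Puthenpurakal's paper \cite[Theorem 1.2]{Pu}.

\begin{theorem}\label{main}
Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d$, let $I$ be an $\m$-primary ideal, and let $M$ be a maximal Cohen-Macaulay $A$-module of finite GCI-dimension. For each $i \in \{0,1,2\}$ the function $j \mapsto e_i^I(\Syz^A_j(M))$ is of quasi-polynomial type with period two, and its degree is at most $\cx(M)-1$.
\end{theorem}

The proof in \cite{Pu} takes the coefficients one at a time and works upward through dimensions zero, one and two. For $e_2$ it replaces $I$ by a power, makes $\bigoplus_{j,n}\Tor^A_j(M,A/I^{n+1})$ a bigraded module over the Rees algebra with the Eisenbud operators adjoined, and compares its Koszul homology and local cohomology with those obtained modulo a superficial element. Over complete intersections, Puthenpurakal and Sahoo \cite[Section 3]{PS} later treated $e_0^I$ and $e_1^{\m}$ by induction on complexity, with sharper information on the degrees. We know of no second proof for $e_2$. The case $i \geq 3$, raised in \cite[Question 1.1]{PS}, is not addressed here.

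Our proof needs none of this bigraded machinery. After a standard passage to dimension two it consists of two facts.
\begin{enumerate}[\rm (1)]
\item If $\phi$ is any linear map whose source has finite length, then the length of the image of $\Syz^A_j(M) \otimes \phi$ is of quasi-polynomial type in $j$.
\item In dimension two, for each $n$ at least the reduction number of $I$, there is one such map $\phi_n$ with the following property. For \emph{every} maximal Cohen-Macaulay module $N$, the image of $N \otimes \phi_n$ has length equal to the value at $n$ of the polynomial of $m \mapsto \ell(N/I^mN)$.
\end{enumerate}
Three values determine a quadratic polynomial, so the theorem follows.

Several ingredients come from earlier work. The choice of superficial elements over an uncountable field, the Matlis dual of Gulliksen's theorem, and the comparison of consecutive syzygies all appear in \cite[Section 2]{Pu}, and Ratliff-Rush closures are related to Tor in \cite[Section 3]{Pu}. The image in (2) is $N$ modulo the Ratliff-Rush closure of $I^nN$, although we do not use this. Thus (2) is a module version of a special case of Sally's formula for the colength of that closure; see \cite{JoV} and \cite[Section 1]{JV}. The Koszul length count that proves it follows Huneke \cite[Lemma 2.4]{Hu} and Jayanthan and Verma \cite[Section 4]{JV}. What we add is statement (1), with its arbitrary target module, and the reading of that formula as an instance of it.

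The paper is arranged as follows. Section two recalls standard facts and carries out the passage to dimension two. Sections three and four prove (1) and (2), and section five deduces Theorem \ref{main}. No result of \cite{Pu} is assumed.

\section{Preliminaries}

We abbreviate maximal Cohen-Macaulay to MCM. Local rings are Noetherian.

\medskip
\noindent\textbf{I:} \textit{Quasi-polynomial functions.}

\begin{point}\label{quasi}
A function $f \colon \Z_{\geq 0} \rt \Z$ is of \emph{quasi-polynomial type with period two} if $f(2m)$ and $f(2m+1)$ agree with polynomials in $m$ for $m \gg 0$. Its \emph{degree} is the larger of the two degrees, the zero polynomial having degree $-\infty$. Let $\Qc$ be the group of these functions. For $f \in \Qc$ we have $\deg f \leq b$ if and only if $f(j) = O(j^b)$.

Recall that $f \in \Qc$ if and only if $\sum_j f(j)z^j$ lies in the ring $\mathbb{Q}[z,(1-z^2)^{-1}]$. Since $1+z$ is a unit of this ring, $f$ belongs to $\Qc$ whenever $j \mapsto f(j)+f(j+1)$ does.
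\end{point}

\noindent\textbf{II:} \textit{Gulliksen's theorem.}

\begin{point}\label{gulliksen}
Let $A = Q/(f_1,\ldots,f_c)$, where $f_1,\ldots,f_c$ is a regular sequence in a local ring $Q$, and let $M$ be a finitely generated $A$-module. A free resolution of $M$ over $A$ carries chain endomorphisms $t_1,\ldots,t_c$ of degree $-2$ which commute up to homotopy \cite[Section 1]{E}. For every $A$-module $X$ they make $\Ext^*_A(M,X)$ a graded module over $T = A[t_1,\ldots,t_c]$, with $\deg t_i = 2$, functorially in $X$. Gulliksen's theorem \cite[3.1]{G}, \cite[Section 9.1]{Av} states:
\begin{quote}
\emph{If $\projdim_Q M < \infty$ and $X$ is finitely generated, then $\Ext^*_A(M,X)$ is a finitely generated $T$-module.}
\end{quote}
\end{point}

\noindent\textbf{III:} \textit{Base change.}

\begin{point}\label{base}
A flat local map $(A,\m) \rt (A',\m A')$ preserves lengths, dimensions, depths and minimal free resolutions. So in Theorem \ref{main} we may assume that $A = Q/(f_1,\ldots,f_c)$ as in \ref{gulliksen}, with $\projdim_Q M < \infty$. If $\q$ is the maximal ideal of $Q$, a further base change along $Q \rt Q[[Y]]_{\q Q[[Y]]}$ replaces the residue field $k$ by $k((Y))$. So we may also assume that $k$ is uncountable.
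\end{point}

\noindent\textbf{IV:} \textit{Passage to dimension two.}

\begin{point}\label{superficial}
We use the basic fact on superficial elements; see \cite[pp.\ 86--87]{Pu1} or \cite[Section 8.5]{HS}. Let $I$ be $\m$-primary and let $N$ be a finitely generated $A$-module of positive depth. Then there are finitely many proper subspaces of $I/\m I$ such that every $x \in I$ whose class avoids them is $N$-regular and satisfies $(I^{n+1}N :_N x) = I^nN$ for $n \gg 0$. (The subspaces are the degree one parts of the relevant associated primes of $\bigoplus_n I^nN/I^{n+1}N$.)
\end{point}

\begin{lemma}\label{reduction}
Let $(A,\m)$ be a Cohen-Macaulay local ring with uncountable residue field $k$, let $I$ be $\m$-primary, and let $M_0,M_1,\ldots$ be non-zero MCM $A$-modules. There are a local $A$-algebra $(B,\n)$, Cohen-Macaulay of dimension two and with the same residue field $k$, and an $\n$-primary ideal $J$, such that every $M_j \otimes_A B$ is MCM over $B$ and
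\[
e_i^J(M_j \otimes_A B) = e_i^I(M_j) \quad \text{for } i = 0,1,2.
\]
\end{lemma}

\begin{proof}
Let $d = \dim A$. If $d \leq 2$, take $B = A[[Y_1,\ldots,Y_{2-d}]]$ and $J = (I,Y_1,\ldots,Y_{2-d})$. The associated graded module of $M_j \otimes_A B$ is obtained from that of $M_j$ by adjoining $2-d$ variables, so the two have the same $h$-polynomial.

Let $d \geq 3$. A finite-dimensional vector space over an uncountable field is not a countable union of proper subspaces. Hence one element $x \in I$ satisfies \ref{superficial} for $A$ and for all the $M_j$. For $N = M_j$ and $n \gg 0$ the sequence
\[
0 \rt N/I^nN \xrightarrow{\ x\ } N/I^{n+1}N \rt N/(xN + I^{n+1}N) \rt 0
\]
is exact. By \eqref{HS}, the modules $N$ and $N/xN$ have the same $e_0,\ldots,e_{d-1}$. As $A/(x)$ is Cohen-Macaulay of dimension $d-1$ and each $M_j/xM_j$ is MCM over it, we conclude by induction on $d$.
\end{proof}

\section{Lengths of images}

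In this section $A = Q/(f_1,\ldots,f_c)$ is as in \ref{gulliksen}, with residue field $k$, and $M$ is a finitely generated $A$-module with $\projdim_Q M < \infty$. Set $M_j = \Syz^A_j(M)$, so that there are exact sequences $0 \rt M_{j+1} \rt F_j \rt M_j \rt 0$ with $F_j$ free of rank $\beta_j$.

\begin{proposition}\label{images}
Let $\phi \colon D \rt W$ be an $A$-linear map, where $D$ has finite length and $W$ is arbitrary. Then
\[
u_\phi(j) = \ell\big(\image(M_j \otimes_A \phi)\big)
\]
belongs to $\Qc$ and has degree at most $\cx(M)-1$.
\end{proposition}

\begin{proof}
Replacing $D$ by $\phi(D)$ does not change $u_\phi$, so we assume that $\phi$ is injective.

We first show that $v_\phi(j) = \ell(\image \Tor^A_j(M,\phi))$ belongs to $\Qc$. Let $(-)^\vee = \Hom_A(-,E)$, where $E$ is the injective hull of $k$. This functor is exact and preserves finite lengths, and $\Tor^A_j(M,X)^\vee \cong \Ext^j_A(M,X^\vee)$ naturally in $X$. Therefore $v_\phi$ is the Hilbert function of the image of
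\[
\Ext^*_A(M,W^\vee) \longrightarrow \Ext^*_A(M,D^\vee).
\]
This image is a graded $T$-submodule of $\Ext^*_A(M,D^\vee)$. By \ref{gulliksen} it is finitely generated over $(A/\ann D)[t_1,\ldots,t_c]$, so $v_\phi \in \Qc$ by the Hilbert-Serre theorem. Taking for $\phi$ the identity of $k$, we see that $j \mapsto \beta_j$ is in $\Qc$ as well.

Now consider the commutative diagram with exact rows
\[
\minCDarrowwidth14pt
\begin{CD}
0 @>>> \Tor^A_{j+1}(M,D) @>>> M_{j+1} \otimes D @>>> F_j \otimes D @>>> M_j \otimes D @>>> 0 \\
@. @VVV @VVV @VVV \\
0 @>>> \Tor^A_{j+1}(M,W) @>>> M_{j+1} \otimes W @>>> F_j \otimes W.
\end{CD}
\]
The third vertical map is injective, so the first two have the same kernel. Hence
\[
u_\phi(j+1) - v_\phi(j+1) = \ell(M_{j+1} \otimes D) - \ell(\Tor^A_{j+1}(M,D)).
\]
By the top row the right side equals $\beta_j\ell(D) - \ell(M_j \otimes D)$. We obtain
\begin{equation}\label{recursion}
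u_\phi(j+1) + \ell(M_j \otimes D) = v_\phi(j+1) + \beta_j\,\ell(D),
\end{equation}
and the right side of \eqref{recursion} is in $\Qc$.

For the identity map of $D$, the left side of \eqref{recursion} is $\ell(M_{j+1} \otimes D) + \ell(M_j \otimes D)$. So $j \mapsto \ell(M_j \otimes D)$ is in $\Qc$ by \ref{quasi}. Applying \eqref{recursion} to the given $\phi$ now yields $u_\phi \in \Qc$. Finally $0 \leq u_\phi(j) \leq \beta_j\,\ell(D)$, which gives the bound on the degree.
\end{proof}

\section{Dimension two}

In this section $(B,\n)$ is a two-dimensional Cohen-Macaulay local ring with infinite residue field and $J$ is an $\n$-primary ideal. Choose a minimal reduction of $J$, that is, elements $x,y \in J$ with $J^{r+1} = (x,y)J^r$ for some $r \geq 1$. Let $N$ be a non-zero MCM $B$-module. For every $s \geq 1$ the sequence $x^s,y^s$ is $N$-regular, and
\begin{equation}\label{mult}
\ell\big(N/(x^s,y^s)N\big) = s^2\,\ell\big(N/(x,y)N\big) = s^2e_0^J(N);
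\end{equation}
see \cite[Sections 4.6 and 4.7]{BH} for these facts. Put
\[
p_N(n) = e_0^J(N)\binom{n+1}{2} - e_1^J(N)\,n + e_2^J(N).
\]
By \eqref{HS} we have $\ell(N/J^nN) = p_N(n)$ for $n$ beyond a bound that may depend on $N$. The next formula holds in a range that does not.

\begin{proposition}\label{value}
For each $n \geq r$ there is a $B$-linear map $\phi_n \colon B/J^n \rt W_n$ such that
\[
p_N(n) = \ell\big(\image(N \otimes_B \phi_n)\big)
\]
for every non-zero MCM $B$-module $N$.
\end{proposition}

\begin{proof}
Let $W_n$ be the direct limit of the modules $(B/J^{n+s})^2$, $s \geq 0$, under the maps $(a,b) \mapsto (xa,yb)$. Let $\phi_n$ send $a$ to the class of the element $(a,a)$ of the term with $s = 0$. Then $N \otimes \phi_n$ is the direct limit of the maps
\[
\alpha_s \colon N/J^nN \rt (N/J^{n+s}N)^2, \qquad w \mapsto (x^sw,\,y^sw).
\]
Their kernels form an ascending chain in a module of finite length, with union $\ker(N \otimes \phi_n)$. So it suffices to show that $\ell(\image \alpha_s) = p_N(n)$ for $s \gg 0$.

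Since $n \geq r$, we have
\begin{equation}\label{powers}
J^{n+2s} = (x,y)^{2s}J^n = (x^s,y^s)(x,y)^sJ^n = (x^s,y^s)J^{n+s}.
\end{equation}
We claim that, with $\gamma(a,b) = y^sa - x^sb$, the complex
\[
N/J^nN \xrightarrow{\ \alpha_s\ } (N/J^{n+s}N)^2 \xrightarrow{\ \gamma\ } N/J^{n+2s}N \rt N/(x^s,y^s)N \rt 0
\]
is exact. The cokernel of $\gamma$ is as shown by \eqref{powers}. Suppose that $y^sa - x^sb \in J^{n+2s}N$. By \eqref{powers} we can change $a$ and $b$ by elements of $J^{n+s}N$ so that $y^sa = x^sb$. As $x^s,y^s$ is $N$-regular, it follows that $(a,b) = (x^sw,y^sw)$ for some $w \in N$. This proves the claim.

Counting lengths and using \eqref{mult}, we get for $s \gg 0$
\[
\ell(\image \alpha_s) = 2p_N(n+s) - p_N(n+2s) + s^2e_0^J(N).
\]
The right side equals $p_N(n)$, because $p_N$ is quadratic with leading coefficient $e_0^J(N)/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}

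By \ref{base} we may assume that $A$ and $M$ are as in section three and that the residue field is uncountable. If $M$ is free there is nothing to prove. Otherwise every $M_j = \Syz^A_j(M)$ is a non-zero MCM module. Take $B$ and $J$ from Lemma \ref{reduction}, put $N_j = M_j \otimes_A B$, and take $r$ and the maps $\phi_n$ from section four.

Since $A$ and $B$ have the same residue field, a $B$-module of finite length has the same length over $A$. In particular $\phi_n$ is an $A$-linear map whose source has finite length. For $n \geq r$ and all $j$, Proposition \ref{value} gives
\[
p_{N_j}(n) = \ell\big(\image(N_j \otimes_B \phi_n)\big) = \ell\big(\image(M_j \otimes_A \phi_n)\big).
\]
By Proposition \ref{images}, for each fixed $n \geq r$ the function $j \mapsto p_{N_j}(n)$ is in $\Qc$ and has degree at most $\cx(M)-1$.

By interpolation, each coefficient $e_i^J(N_j)$, $i = 0,1,2$, of the quadratic polynomial $p_{N_j}$ is a linear combination of $p_{N_j}(r)$, $p_{N_j}(r+1)$ and $p_{N_j}(r+2)$, with coefficients that depend only on $i$ and $r$. As $e_i^J(N_j) = e_i^I(M_j)$, the theorem follows. \qed

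\begin{thebibliography}{99}

\bibitem{Av}
L.~L.~Avramov, \emph{Infinite free resolutions}, in: Six lectures on commutative algebra (Bellaterra, 1996), Progr. Math. 166, Birkh\"auser, Basel, 1998, 1--118.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, Cambridge, 1998.

\bibitem{E}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{G}
T.~H.~Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{Hu}
C.~Huneke, \emph{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987), 293--318.

\bibitem{HS}
C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Series 336, Cambridge University Press, Cambridge, 2006.

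\bibitem{JV}
A.~V.~Jayanthan and J.~K.~Verma, \emph{Local cohomology modules of bigraded Rees algebras}, in: Advances in Algebra and Geometry (Hyderabad, 2001); arXiv:math/0210381.

\bibitem{JoV}
B.~Johnston and J.~Verma, \emph{Local cohomology of Rees algebras and Hilbert functions}, Proc. Amer. Math. Soc. \textbf{123} (1995), 1--10.

\bibitem{Pu1}
T.~J.~Puthenpurakal, \emph{Hilbert-coefficients of a Cohen-Macaulay module}, J. Algebra \textbf{264} (2003), 82--97.

\bibitem{Pu}
T.~J.~Puthenpurakal, \emph{Growth of Hilbert coefficients of Syzygy modules}, arXiv:1501.07403 (2015).

\bibitem{PS}
T.~J.~Puthenpurakal and S.~Sahoo, \emph{Asymptotic behavior of invariants of syzygies of maximal Cohen-Macaulay modules}, arXiv:2412.05860 (2024).

\end{thebibliography}

\end{document}
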